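\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Uniform finite-determinacy within an ideal]{Uniform topological
finite-determinacy of functions and mappings within an ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be any proper ideal of real or complex analytic germs in $n$ variables.
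We prove that, outside an algebraic subset of codimension at least $k$, the class
of a function of $I$ modulo $\mm^kI$ determines its topological right type and its
bi-Lipschitz contact type. The bound is optimal. The exceptional sets form a
canonical filtration, defined over a neighbourhood of the origin and invariant by
the local symmetries of the ideal. This gives a uniform version of a theorem of
Fern\'andez de Bobadilla. For mappings with $p$ components in $I$, we prove that
topological right-left finite-determinacy holds in general for every $I$ if and
only if $p=1$, $n\leq2$ or $p\geq 2n-1$.
\end{abstract}
\maketitle

\section{Introduction}

The Stabilisation Theorem of R.~Thom~\cite{Th} says that almost every germ of
mapping has the topological type of one of its Taylor polynomials. Proofs were
given by A.~Varchenko~\cite{Va} and A.~du~Plessis~\cite{Pl}; see~\cite{Pa2} for a
survey. With $\KK=\RR$ or $\CC$, it can be stated as follows.

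\begin{theo}[Thom, Varchenko]\label{old}
The space of $r$-jets of germs $(\KK^n,0)\to(\KK^p,0)$ has a finite partition into
semialgebraic sets $U^r_0,U^r_1,\dots$ such that germs with $r$-jet in the same
$U^r_i$, $i>0$, are topologically right-left equivalent, and
$\operatorname{codim}U^r_0\to\infty$.
\end{theo}

Holomorphic functions with non-isolated singularities always fall in $U^r_0$. To
reach them, J.~Fern\'andez de Bobadilla~\cite{Bo} worked inside a fixed ideal $I$,
and let the base point move along a stratum. His Main Theorem filters any analytic
set $T$ of functions of $I$ by closed analytic subsets $A_i$ of codimension at least
$i$. The topological right-left type is locally constant on
$A_i\setminus A_{i+1}$, apart from a residual set of infinite codimension. He
points out two differences from the classical theorem: no order of determinacy is
obtained for a prescribed codimension, and invariance is proved only under flows.
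At the origin, he indicates how to remove them when $I$ is generated by Nash
functions. Later work on non-isolated singularities, such as~\cite{MRS}
and~\cite{BK}, gives criteria for the sufficiency of an individual jet relative to
a closed set.

Our first object is to remove both differences for every ideal, with the optimal
bound. When $T$ is the whole ideal, the filtration that we construct satisfies
\[
A_k+\mm^kI=A_k,\qquad \operatorname{codim}A_k\geq k .
\]
On all of $A_k\setminus A_{k+1}$, with no residual set, the topological
\emph{right} type and the \emph{bi-Lipschitz contact} type are locally constant.
The filtration commutes with local symmetries of $I$, and it is algebraic over each
base point. The bound $k$ is attained, and over $\CC$ it is exact up to an additive
constant for every non-zero ideal. Unlike those of~\cite{Bo}, our discriminants are
not required to be minimal; Remark~\ref{minimal} shows that minimal ones need not
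be finitely determined. Bi-Lipschitz right equivalence cannot be used in the
statement, since it has moduli~\cite{HP}.

Theorem~\ref{old} holds for all $(n,p)$, and our second object is to decide when
finite-determinacy holds in general for mappings with components in an ideal. For
bi-Lipschitz contact equivalence it always does. For topological right-left
equivalence it holds for all ideals exactly when
\[
p=1,\qquad\text{or}\qquad n\leq2,\qquad\text{or}\qquad p\geq2n-1 .
\]

For $I=\mm$ and topological equivalence of functions, the fact that a generic
extension of a jet by one order is sufficient is classical (see~\cite{Boc},
\cite{Ku}). The idea of viewing the realizations of a jet as slices of one family is
found in~\cite{KL} and~\cite{TW}. We apply it to the filtration $\mm^kI$, in
combination with Lipschitz stratifications~\cite{Mo}, \cite{Pa1}. Since these
stratifications depend on choices, we work with the set of all points where
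Lipschitz trivializing vector fields exist, and we show that it is Zariski open.

Section~2 describes the spaces of classes. Section~3 introduces the Lipschitz
discriminant and states its analyticity. Section~4 contains the Main Theorem and
its optimality, and Section~5 treats mappings. The proof of the analyticity is left
for the last section.

\section{The analytic structure of the spaces of classes}

Let $W\subset\KK^n$ be open, let $g_1,\dots,g_m:W\to\KK^p$ be analytic, let
$\calM\subset\calO_W^p$ be the sheaf that they generate, and let $V$ be their common
zero set. The case of an ideal is $p=1$. We consider germs $f\in\calM_x$ with
$x\in V$. (For an ideal, the germs at points outside $V$ reduce, by translations in
source and target, to the ideal $\mm$ at the origin.) The \emph{$k$-class} of $f$ is
$f+\mm_x^k\calM_x$.

Put $\Phi(x,u)=\sum u_ig_i(x)$, and let $E_k$ be the space of polynomial mappings
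$\KK^n\to\KK^m$ of degree less than $k$. A point $(x,a)\in V\times E_k$ represents
the germ $x+y\mapsto\Phi(x+y,a(y))$. The points representing germs of a given
$k$-class form a non-empty affine space.

\begin{definition}
A set $T$ of germs has \emph{level} $k$ if it is a union of $k$-classes. We write
$T[k]\subset V\times E_k$ for the set of points representing germs of $T$. We call
$T$ \emph{(locally) closed analytic} if $T[k]$ is so. Codimensions and connected
components are those of $T[k]$.
\end{definition}

Such a set also has level $k+1$, and
\begin{equation}\label{product}
T[k+1]=T[k]\times H_k,
\end{equation}
where $H_k$ is the space of homogeneous mappings of degree $k$. So these notions do
not depend on $k$.

In~\cite{Bo} ordinary jets are used, over a Hilbert--Samuel stratum $X$, where the
$r$-jets form a quotient bundle of $X\times E_{r+1}$. A set determined by $r$-jets
has level $r+1$. Conversely, by the uniform Artin--Rees theorem~\cite{BM}, for $x$
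in a compact set there is a $d$ such that
\begin{equation}\label{AR}
\calM_x\cap\mm_x^{k+d}\calO_x^p\subset\mm_x^k\calM_x\qquad\text{for all }k .
\end{equation}
There, a set of level $k$ is determined by $(k+d-1)$-jets. The analytic sets
of~\cite{Bo} are built from locally finite families of sets of finite level.

A \emph{symmetry} is a pair $(\phi,B)$, with $\phi:U\to\phi(U)$ an analytic
isomorphism between open subsets of $W$ and $B:U\to GL_p$ analytic, such that
$f\mapsto(Bf)\circ\phi^{-1}$ maps $\calM_x$ onto $\calM_{\phi(x)}$ for all $x\in U$.
A \emph{lift} of it is a pair of analytic mappings $\Lambda:U\to GL_m$,
$\varrho:U\to\KK^m$ with
\begin{equation}\label{lift}
\Phi\bigl(\phi(x),\Lambda(x)u+\varrho(x)\bigr)=B(x)\Phi(x,u).
\end{equation}
Lifts exist locally, because two generating $m$-tuples of a module over a local
ring differ by an invertible matrix. By acting on coefficients and truncating, a
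lift gives an isomorphism $U\times E_k\to\phi(U)\times E_k$. Two points represent
the same $k$-class exactly when they differ by the truncation of a relation among
the $g_i$, and translation by a relation is a lift of the identity. Hence any subset
of $V\times E_k$ invariant by the local lifts of the identity has the form $T[k]$.

When $\KK=\RR$, an analytic set is understood to be the real part of a given
complex analytic set invariant by conjugation, as is the case for the $C$-analytic
sets of~\cite{Bo}. Closedness, codimension and invariance refer to this
complexification. The dimension of the real part is at most the complex dimension.

\section{The Lipschitz discriminant}

Two germs $f,g:(\KK^n,0)\to(\KK^p,0)$ are \emph{topologically right-left
equivalent} if $\psi\circ f=g\circ\phi$ for germs of homeomorphisms $\phi,\psi$, and
\emph{right equivalent} if $\psi$ can be the identity. They are \emph{bi-Lipschitz
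contact equivalent} if a germ of bi-Lipschitz homeomorphism of $\KK^n\times\KK^p$,
covering one of $\KK^n$ and preserving $\KK^n\times0$, takes the graph of $f$ to that
of $g$. Germs at different points are compared by translation.

Let $S\subset\CC^N$ be locally closed analytic, and let $G=(G_1,\dots,G_l)$ be a
list of holomorphic vector-valued mappings $G_i(y,t)$ defined near $0\times S$ in
$\CC^\nu\times\CC^N$. For a vector field $v$ we write $vG_i=dG_i(v)$.

\begin{definition}
A point $t_0\in S$ is \emph{regular} if $S$ is smooth at $t_0$ and, near $(0,t_0)$
in $\CC^\nu\times S$, there are Lipschitz vector fields $v_j$ tangent to
$0\times S$, whose values at $(0,t_0)$ are a complex basis of its tangent space, and
such that $|v_jG_i|\leq C|G_i|$ for all $i,j$ and some constant $C$. The
\emph{Lipschitz discriminant} $D(S,G)$ is the set of non-regular points.
\end{definition}

Regularity is clearly preserved by local biholomorphisms of $\CC^\nu\times S$ that
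preserve $0\times S$, and by multiplication of the $G_i$ by invertible holomorphic
matrices. For real data, $D(S,G)$ is invariant by conjugation.

\begin{prop}\label{disc}
$D(S,G)$ is a nowhere dense closed analytic subset of $S$.
\end{prop}

We prove this in Section~6. Regularity passes to families of transversal slices:

\begin{lema}\label{slice}
Let $t_0$ be regular, let $\tau:(\CC^\nu\times\CC,0)\to(S,t_0)$ be holomorphic, and
put $F_i(y,s)=G_i(y,\tau(y,s))$. Near the origin there is a Lipschitz vector field
\begin{equation}\label{field}
v=\partial_s+\xi(y,s)\partial_y\quad\text{with}\quad\xi(0,s)=0,\quad
|vF_i|\leq C|F_i| .
\end{equation}
If the data are real, there is such a field on $\RR^\nu\times\RR$.
\end{lema}
\begin{proof}
Take coordinates $t_j$ on $S$. After multiplying by an invertible Lipschitz matrix
we have $v_j=\partial_{t_j}+\xi_j\partial_y$ with $\xi_j(0,t)=0$. The matrix $\Xi$
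with columns $\xi_j(y,\tau(y,s))$ is Lipschitz and vanishes for $y=0$. So
$c=(1-\partial_y\tau\cdot\Xi)^{-1}\partial_s\tau$ and $\xi=\Xi c$ are Lipschitz. As
$\partial_s\tau+\partial_y\tau\cdot\xi=c$, we get
$vF_i=\sum_jc_j\,(v_jG_i)(y,\tau)$. For real data replace $\xi$ by its real part,
which replaces $vF_i$ by its real part at real points.
\end{proof}

\begin{lema}\label{trivial}
Let $F(y,s)$ be an analytic family of germs $(\KK^n,0)\to(\KK^p,0)$ admitting a
field~\eqref{field}. For small real $s$ the germs $F(\cdot,s)$ are bi-Lipschitz
contact equivalent. If $p=1$ they are also topologically right equivalent.
\end{lema}
\begin{proof}
Define $\omega(y,s,w)$ to be $vF$ on the graph $\{w=F\}$ and $0$ on $\{w=0\}$. Since
$vF$ is Lipschitz and $|vF|\leq C|F|$, it is Lipschitz on the union of these sets.
Extend it to a Lipschitz mapping on a neighbourhood. The flow of
$v+\omega\partial_w$ gives the contact equivalence (compare~\cite{RV}).

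Let $p=1$. The \L ojasiewicz inequality gives $|F|^\theta\leq C|dF|$ with
$\theta<1$, and~\eqref{field} gives $|\partial_sF|\leq C(|F|+|\partial_yF|)$. Hence
$|F|^\theta\leq C'|\partial_yF|$ near the origin. Put
\[
v'=v-(vF)\,\frac{\overline{\partial_yF}}{|\partial_yF|^2}\,\partial_y
\quad\text{on }\{F\neq0\},\qquad v'=v\quad\text{on }\{F=0\}.
\]
The correction is $O(|F|^{1-\theta})$, so $v'$ is continuous, and $v'F=0$
everywhere. Thus an integral curve stays either in $\{F\neq0\}$, where $v'$ is
locally Lipschitz, or in $\{F=0\}$, where $v'=v$. So integral curves are unique, and
$v'$ has a continuous flow. It preserves $F$ and $\{y=0\}$.
\end{proof}

\section{The main result}

\begin{main}
Let $T$ be a locally closed analytic set of germs of $\calM$, of level $r$. There is
a canonical filtration
\[T=A_0\supset A_1\supset\dots\supset A_i\supset\dots\]
by closed analytic subsets with the following properties.
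\begin{enumerate}
\item $A_i$ has level $r+i$ and codimension at least $i$ in $T$.
\item Two germs in the same connected component of $A_i\setminus A_{i+1}$ are
bi-Lipschitz contact equivalent and, if $p=1$, topologically right equivalent. In
particular, each germ of $T\setminus A_i$ is so equivalent to every germ of its
$(r+i)$-class.
\item The filtration commutes with restriction to open subsets of $W$. Every
symmetry that takes $T_{|U}$ onto $T_{|\phi(U)}$ does the same for each $A_i$.
\item If $T$ has closed fibres over $V$ and is invariant by multiplication by non-zero
constants, the fibre of $A_i$ over each $x$ is an algebraic subset of
$\calM_x/\mm_x^{r+i}\calM_x$.
\end{enumerate}
\end{main}

The set of all germs based on a locally closed analytic set $X\subset V$ has level
$0$. In that case, by~\eqref{AR}, over a compact set $A_i$ is determined by ordinary
$(i+d-1)$-jets. Taking $X=\{0\}$, and using that a semialgebraic set has finitely
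many connected components, we get:

\begin{cor}\label{origin}
Let $I\subset\mm$ be an ideal of $\calO=\KK\{x_1,\dots,x_n\}$. For each $k$ there is
an algebraic subset of $I/\mm^kI$ of codimension at least $k$, invariant by units and
by all automorphisms preserving $I$, whose complement is a finite union of
semialgebraic sets over each of which the topological right type and the
bi-Lipschitz contact type are constant.
\end{cor}

\begin{remark}\label{minimal}
Let $I=(x,y)\subset\RR\{x,y,z\}$, and let $T$ be the set of germs of $I$ with $2$-jet
$x^2+y^2$. Each $f\in T$ is right equivalent to $x^2+y^2+\varphi(z)$, where
$\varphi(z)$ is the local minimum of $f(\cdot,\cdot,z)$. We have $\varphi\leq0$, and
$\varphi\equiv0$ only for $f\in I^2$. So there are two topological types, and the
exceptional one is $T\cap I^2$. The minimal discriminant of $T$ is therefore
non-empty and of infinite codimension.
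\end{remark}

\begin{proof}[Proof of the Main Theorem]
We make the construction over $\CC$; it commutes with conjugation. Suppose that
$A_i$ has been constructed, has level $k=r+i$, and satisfies Property~3. Put
\[
S=A_i[k+1],\qquad\Psi(y,t)=\Phi(x+y,a(y))\quad\text{for }t=(x,a).
\]
We will define $A_{i+1}$ by $A_{i+1}[k+1]=D(S,\Psi)$.

\textbf{Step 1}: \emph{every family in $A_i$ is a family of slices of $\Psi$.}
Consider germs $\Phi(x(s)+y,a(y,s))$ of $A_i$, where $s$ varies in a manifold and
$x(s)$, $a(y,s)$ are analytic. Let $a_{\leq k}$ be the Taylor polynomial of $a$ of
degree $k$ in $y$, so that $t(s)=(x(s),a_{\leq k})\in S$. Write
\[
a-a_{\leq k}=\sum_{|\alpha|=k}y^\alpha u_\alpha(y,s),\qquad u_\alpha(0,s)=0 .
\]
Let $\tau(y,s)$ be obtained from $t(s)$ by adding the vector $u_\alpha(y,s)$ to the
coefficient of index $\alpha$, for each $|\alpha|=k$. By~\eqref{product} these
coefficients are free in $S$. Therefore $\tau$ takes values in $S$, and
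\begin{equation}\label{key}
\Phi(x(s)+y,a(y,s))=\Psi(y,\tau(y,s)),\qquad\tau(0,s)=t(s).
\end{equation}

\textbf{Step 2}: \emph{invariance.} Take a lift~\eqref{lift} of a symmetry
preserving $T$. It induces a local automorphism $\gamma$ of $S$, which preserves the
singular locus. For $t=(x,a)$ near a smooth point put $y'=\phi(x+y)-\phi(x)$ and
$a'(y',t)=\Lambda(x+y)a(y)+\varrho(x+y)$. Step~1, with $t$ as parameter, gives
\[
B(x+y)\Psi(y,t)=\Phi(\phi(x)+y',a'(y',t))=\Psi(y',\tau(y',t)),\qquad
\tau(0,t)=\gamma(t).
\]
The mapping $(y,t)\mapsto(y',\tau(y',t))$ preserves $0\times S$, and along this set
its differential is block triangular and invertible. So $\gamma$ preserves
$D(S,\Psi)$. For lifts of the identity, this shows that $A_{i+1}$ is well defined and
has level $k+1$. For general lifts it gives Property~3, the construction being
local. Property~1 follows from Proposition~\ref{disc}. Property~4 holds because
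non-zero constants are symmetries, and a closed complex analytic cone is algebraic.

\textbf{Step 3}: \emph{equivalence.} The $\KK$-points of $S\setminus D(S,\Psi)$ form
an analytic manifold. Given two germs in the same component of
$A_i\setminus A_{i+1}$, choose coefficient mappings $a$ for them. Join each one to its
truncation by a segment, and join the truncations by a piecewise analytic path in
this manifold. By~\eqref{key}, Lemmas~\ref{slice} and~\ref{trivial} apply at every
parameter value of each piece. This proves Property~2.
\end{proof}

For a submodule $M\subset\mm\calO^p$, call a $k$-class \emph{sufficient} if all its
germs are topologically right-left equivalent. A germ is \emph{finitely determined}
in $M$ if one of its classes is sufficient. Let $c_k(M)$ be the codimension in
$M/\mm^kM$ of the Zariski closure of the set of non-sufficient classes. It is
non-decreasing in $k$, and Corollary~\ref{origin} gives $c_k(I)\geq k$. For $n=1$
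and $I\neq0$ this is an equality over both fields, since the zero class is not
sufficient.

\begin{prop}
Let $\KK=\CC$ and $n\geq2$. For every non-zero ideal $I\subset\mm$ there is a
constant $C$ with $k\leq c_k(I)\leq k+C$ for all $k$. For $I=(x_1\cdots x_{n-1})$ we
have $c_k(I)=k$.
\end{prop}
\begin{proof}
We use two known facts. A homeomorphism of complex analytic germs induces a
bijection of their irreducible components~\cite[Appendix]{GL}. A topological
equivalence of functions preserves the critical locus, because the Milnor fibre at a
critical point is not acyclic~\cite{AC}.

Choose $0\neq h\in I$ and coordinates $(y,z)\in\CC^{n-1}\times\CC$ such that
$h(0,z)$ has finite order $e$. Put $N=e+1$ and $b=2N+e+1$. For
$f\in h\sum y_i^2+\mm^bI$, the function
\[z^{-2N}(f/h)(z^NY,z)=\sum Y_i^2+O(z)\]
is holomorphic. Its critical points with respect to $Y$ form a curve $Y(z)$; let
$\varphi(z)$ be the critical value. Then $f_1=f-hz^{2N}\varphi(z)$ is critical along
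the curve $y=z^NY(z)$, which is not contained in $\{hz=0\}$.

For $k\geq1$, let $-\lambda$ be a regular value of $f_1/(hz^k)^2$ on $\{hz\neq0\}$.
The critical locus of $f_1+\lambda(hz^k)^2$ is the intersection of that of $f_1$ with
$\{hz=0\}$. A proper analytic subgerm cannot have the same number of components of
each dimension as the whole germ. So the $k$-class of $f_1$ is not sufficient. It
differs from the class of $f$ by a combination of $h,hz,\dots,hz^{k-1}$. As $f$ was
arbitrary in a $b$-class, $c_k(I)\leq k+\dim I/\mm^bI$.

Now let $I=(y_1\cdots y_{n-1})$ and $f=y_1\cdots y_{n-1}a$ with $a(0,z)=0$ and
$da(0)\neq0$. The components of $f^{-1}(0)$ intersect in the $z$-axis. If $z^k$ is
added to $a$, they intersect in a point. These non-sufficient $k$-classes form a set
of codimension $k$.
\end{proof}

\section{Mappings with components in an ideal}

\begin{theo}\label{maps}
Let $\KK=\RR$ or $\CC$.
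\begin{enumerate}
\item If $p=1$, $n\leq2$ or $p\geq2n-1$, then $c_k(I\calO^p)\to\infty$ for every
non-zero ideal $I\subset\mm$. If $p\geq2n-1$, then
$c_k(I\calO^p)\geq\lfloor k/5\rfloor$.
\item In the remaining cases, $n\geq3$ and $2\leq p\leq2n-2$, there are an ideal $I$
and a class $\calC=f_0+\mm^rI\calO^p$ no germ of which is finitely determined in
$I\calO^p$. In particular $c_k(I\calO^p)$ is bounded.
\end{enumerate}
\end{theo}

We do not claim that the slope $1/5$ is optimal, and we give no rate for $n=p=2$. The
case $p=1$ is Corollary~\ref{origin}, so let $p\geq2$. Put $M=I\calO^p$, and take as
$g_i$ the products of generators of $I$ with the basis vectors of $\KK^p$.

\begin{proof}[Proof of Theorem~\ref{maps} for $p\geq2n-1$]
Write $f_a(y)=\Phi(y,a(y))$. Let $Z\subset E_k$ be an algebraic cone, and let $S$ be
its inverse image in $E_{k+5}$. Let $G$ be the following list of mappings of
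$(y_1,y_2,y_3)\in(\CC^n)^3$ and $t\in S$:
\[
y_i,\quad y_i-y_j,\quad(g_1(y_i),\dots,g_m(y_i)),\quad f_t(y_i),\quad
f_t(y_i)-f_t(y_j),
\]
together with the vector of $n$-minors of $df_t(y_1)$ and the vector of $p$-minors of
$(df_t(y_1)\,|\,df_t(y_2))$. They are homogeneous in $t$, so $D=D(S,G)$ is an
algebraic cone, nowhere dense in $S$. We show that the $(k+5)$-class of $f_t$ is
sufficient for $t\in S\setminus D$. Starting with $Z=E_0$ and iterating gives the
bound.

\textbf{Step 1}: \emph{a vector field on triples.} Let
$a=t+\sum_{|\alpha|=k}y^\alpha u_\alpha$ with $u_\alpha\in\mm^5\calO^m$, and put
$F_s=f_{t+s(a-t)}$. The Kergin interpolant of $u$ at the nodes
$(z_0,\dots,z_4)=(y_1,y_1,y_2,y_2,y_3)$ is (see~\cite{Mi})
\[
Ku(y)=\sum_{j=0}^4\int_{\Delta_j}d^ju\Bigl(\sum_{i=0}^j\sigma_iz_i\Bigr)
(y-z_0,\dots,y-z_{j-1})\,d\sigma ,
\]
where $\Delta_j$ is the standard simplex. It has degree at most $4$ and depends
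analytically on the nodes. It has the same $1$-jets as $u$ at $y_1,y_2$ and the same
value at $y_3$. When all nodes are $0$ it is the Taylor polynomial of $u$. Hence
$\tau=t+s\sum y^\alpha Ku_\alpha$ is an analytic mapping of $(y_1,y_2,y_3,s)$ into
$S$, equal to $t$ when all $y_i=0$. The list $G$ evaluated at $\tau$ is the same list
computed for $F_s$. Near each $s_0\in[0,1]$, Lemma~\ref{slice} gives a Lipschitz
field $v=\partial_s+\sum\xi_i\partial_{y_i}$ satisfying~\eqref{field} for this list.
Its flow preserves the zero set of each member of the list.

\textbf{Step 2}: \emph{general position.} Call $f$ \emph{good} if, near the origin,
$f^{-1}(0)=V$ and, outside $V$, $f$ is an immersion with transversal double points
and no triple points. The perturbations with $k\leq|\alpha|\leq k+4$ realize
arbitrary $1$-jets at two distinct points outside $V$, and arbitrary values at three.
We have $p\geq n$, $p-n+1\geq n$ and $2p\geq3n$. So, by Sard's theorem, for almost
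every point of each fibre of $S\to Z$, outside $V$ the double points are
transversal, while the zeros, the singular points and the triples with a common image
form discrete sets. These sets are semianalytic, so they do not accumulate at the
origin, and the germ is good.

Goodness is expressed by the zero sets of the list $G$. By Lemma~\ref{slice} it is
constant along segments in $S\setminus D$, so $f_t$ is good. By Step~1 every $F_s$ is
good, on a neighbourhood of a closed ball $B$ which can be fixed for $s$ in a compact
interval $J$ around $s_0$. Let
\[
\mathcal D=\{(y_1,y_2,s)\in B^2\times J:\ y_1\neq y_2,\ F_s(y_1)=F_s(y_2)\neq0\}.
\]
Its fibre over $s_0$ is a difference of analytic sets and has dimension at most $1$
over $\KK$, so near the origin its closure adds at most the origin. Using the flow of
$v$, and shrinking $B$ and $J$, we get
$\overline{\mathcal D}\subset\mathcal D\cup(0\times J)$. Thus the union $Q$ of $\{0\}$
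with the first projection of $\mathcal D$ is compact, and $Q\cap V=\{0\}$.

\textbf{Step 3}: \emph{trivialization.} Let $C$ be the constant in~\eqref{field}, and
put
\[
\xi^0(y,s)=\xi_1(y,0,0,s),\qquad
\chi(y)=\frac{3C|y|\operatorname{dist}(y,V)}
{\operatorname{dist}(y,V)+\operatorname{dist}(y,Q)},\quad\chi(0)=0 .
\]
The function $\chi$ is continuous and vanishes exactly on $V$. We construct smooth
fields $\eta(w,s)$ for $w\neq0$, and $\xi(y,s)$ for $y\in B\setminus V$, with
\begin{equation}\label{pair}
\partial_sF_s+dF_s(\xi)=\eta(F_s,s),\qquad|\eta|<2C|w|,\qquad|\xi-\xi^0|<\chi .
\end{equation}
As $F_s$ is an immersion, $\xi$ is determined by $\eta$, and the conditions on $\eta$
are convex. By a partition of unity it is enough to find $\eta$ near each $(w,s)$.

If $w$ has no preimage in $B$, take $\eta=0$. If it has one, $y$, prescribe the value
$\xi^0(y,s)$ for $\xi$ at $y$. If it has two, $y_1$ and $y_2$, prescribe
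$\xi_i(y_1,y_2,0,s)$ at $y_i$. These give the same value of $\eta$, by the
inequality~\eqref{field} for $F_s(y_1)-F_s(y_2)$. The inequalities for $F_s(y_i)$ and
$y_i$ show that~\eqref{pair} holds at these points, since $\chi(y)=3C|y|$ on $Q$. The
image of $(y,s)\mapsto(F_s(y),s)$ has one branch or two transversal branches at
$(w,s)$. Extend the prescribed vector to a smooth field $\partial_s+\eta\partial_w$
tangent to them. The strict inequalities persist nearby.

Put $\eta(0,s)=0$, and $\xi=\xi^0$ on $V$. Both fields are now continuous. Because
$|\eta|\leq2C|w|$, no integral curve enters or leaves $\{w=0\}$ in the target, or $V$
in the source. The fields are smooth outside these sets, and $\xi^0$ is Lipschitz. So
integral curves are unique, and the two flows give a topological equivalence between
$F_{s_0}$ and the nearby $F_s$. Hence $f_a$ is equivalent to $f_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maps} for $n=p=2$]
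Here even analytic finite-determinacy holds in general. We adapt the usual
infinitesimal arguments (see~\cite{Wa}). Write $I=qI'$, where $q$ is the greatest
common divisor of $I$, so that $I'$ has finite codimension. Put
$N=q\calO^2\supset M$. Let $\Theta$ be the module of vector fields that vanish at $0$
and preserve $(q)$, and let $\nn$ be the maximal ideal of the target. For $f\in M$
consider the subspaces of $N$
\[
K_f=df(\Theta)+(f^*\nn)N,\qquad T_f=df(\Theta)+\{\eta\circ f:\eta(0)=0\}.
\]
Their images in $N/\mm^LN$ are spanned by vectors depending polynomially on the
$L$-class of $f$. For $c\geq1$ put $L=2^{c+1}c$. The $L$-classes for which both
images have codimension at most $c$ form a Zariski open set $\Omega_c$.

\textbf{Step 1}: \emph{the classes of $\Omega_c$ are sufficient.} Two consecutive
spaces $K_f+\mm^jN$, $0\leq j\leq c+1$, coincide, so $\mm^cN\subset K_f$ by
Nakayama's lemma. Likewise two consecutive spaces $T_f+\mm^jN$, $j=c,2c,4c,\dots,L$,
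coincide. So there is an $l$ with $c\leq l\leq L/2$ and
$\mm^lN\subset T_f+\mm^{2l}N$.

Let $F=f+sh$ with $h\in\mm^LM$, and work with germs at $(0,s_0)$. Put
$Q=q\calO_{x,s}^2/\calO_{x,s}\,d_xF(\Theta)$, which is a module over $\calO_{w,s}$
through $(F,s)$. Let $Q'$ be the submodule of classes of the $\eta(F,s)$ with
$\eta(0,s)=0$. The two inclusions give
\[
\mm^lQ\subset\nn Q+\mm^LQ,\qquad\mm^lQ\subset Q'+\mm^{2l}Q .
\]
By the first one $\mm^lQ\subset\nn Q$, so $Q$ is finite over $\calO_{w,s}$ by the
preparation theorem. The second one now gives $\mm^lQ\subset Q'+\nn\,\mm^lQ$, whence
$\mm^lQ\subset Q'$ by Nakayama's lemma. Thus $\partial_sF=d_xF(\xi)+\eta(F,s)$, with
$\xi,\eta$ analytic and vanishing on the $s$-axis, and $F$ is trivial.

\textbf{Step 2}: \emph{over $\CC$, every $k$-class contains an $f$ for which $K_f$ and
$T_f$ have finite codimension.} Perturb a representative by a generic element of a
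large finite-dimensional subspace of $\mm^kM$. By transversality, outside $V$ the
zeros, the singular points other than folds, and the pairs of singular points with
the same image form discrete sets. So there are none near the origin. At a point of
$V\setminus0$ take coordinates $(y,z)$ with $q=y^e$, and write $f=qa$. There $\Theta$
is generated by $y\partial_y,\partial_z$, and $df(\Theta)=N$ if
$\det(a,\partial_za)\neq0$. Since $\mm^kI'$ has no zeros outside the origin, a generic
perturbation achieves this at a chosen point of each branch of $V$, and hence on
$V\setminus0$ near the origin.

The coherent sheaf $\mathcal Q=N/df(\Theta)$ is therefore supported on the fold curve
and the origin, and $f$ is finite on its support. So $K_f$ has finite codimension.
Folds are infinitesimally stable and have distinct images. Hence the target vector
fields vanishing at $0$ map onto the coherent sheaf $f_*\mathcal Q$ outside the
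origin. The stalk of the cokernel at $0$, which is $N/T_f$, has finite dimension.

Finally, the germs whose classes lie in none of $\Omega_1,\dots,\Omega_c$ form a
decreasing sequence of algebraic sets of finite level. By Step~2 no irreducible
component of one of them is contained in all the others. So their codimension tends
to infinity. The real case follows by taking real points.
\end{proof}

For the counterexamples we use the relation induced on $f^{-1}(0)$ by the nearby
fibres. Moduli of a similar nature occur in Nakai's polynomial
examples~\cite{Na}. Here we need them to appear in arbitrarily high order, for every
germ of a class. Let $R_f$ be the closure of $\{(x,x'):f(x)=f(x')\neq0\}$. It is
preserved by topological equivalences.

\begin{lema}\label{relation}
Let $P\ni x_0$ and $P'\ni x_0'$ be germs of submanifolds defined by submersions
$y,y'$ having $p$ components in total. Suppose that $f=Cy$ near $x_0$ and $f=C'y'$
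near $x'_0$, with $C,C'$ injective analytic matrices. On $P\times P'$ put
$\delta=\det(C(x)\,|\,C'(x'))$. If $d\delta\neq0$ wherever $\delta=0$, then
$R_f\cap(P\times P')=\{\delta=0\}$.
\end{lema}
\begin{proof}
Near a point with $\delta\neq0$, the equation $Cy=C'y'$ forces $y=y'=0$. At a point
with $\delta=0$ the matrix has corank one, and $C\eta_0=C'\eta_0'\neq0$ for some
$\eta_0,\eta_0'$. Substitute $y=s\eta$, $y'=s\eta'$ and divide the equation by $s$.
Since $d\delta\neq0$, at $(s,\eta,\eta')=(0,\eta_0,\eta_0')$ the mapping
$C\eta-C'\eta'$ is submersive in $\eta,\eta'$ and the coordinates of $P\times P'$. So
the solution persists for small $s\neq0$.
\end{proof}

The next lemma is a standard rigidity argument. Fix $\lambda_3=1$, $\lambda_4=1/2$,
and $\lambda_5$ such that $\lambda_4,\lambda_5$ generate a dense subgroup of $\KK^*$.

\begin{lema}\label{rigid}
Let $h,\tilde h:(\KK,0)\to(\KK,0)$ be analytic with derivative $\lambda_5$. A germ of
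homeomorphism $\phi$ with $\phi(z/2)=\phi(z)/2$ and $\phi\circ h=\tilde h\circ\phi$
is linear.
\end{lema}
\begin{proof}
Extend $\phi$ to $\KK$ by the first relation. For any $z$ and large $j$ we have
$\phi(2^jh(2^{-j}z))=2^j\tilde h(2^{-j}\phi(z))$. In the limit
$\phi(\lambda_5z)=\lambda_5\phi(z)$. By density $\phi(cz)=c\phi(z)$ for all $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maps}, part 2]
In both constructions below, $V$ is a union of linear subspaces. For a component $P$
of $V$, let $P^\circ$ be the complement in $P$ of the other components. Let
$R_f(P,P')$ be the closure of $R_f\cap(P^\circ\times P'^\circ)$. To each $f\in\calC$
we attach germs $b_j(z)=\lambda_jz+\cdots$, $j=3,4,5$, and we regard
$h_1=b_3^{-1}b_4$ and $h_2=b_3^{-1}b_5$ as acting on a line $L\subset V$ with
coordinate $z$. We will check the following.
\begin{itemize}
\item[(a)] At a generic point of each component $P$, the rank of $df$ is
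$\operatorname{codim}P$.
\item[(b)] If the source homeomorphism of an equivalence between two germs of
$\calC$ preserves each component of $V$, then it preserves $L$ and conjugates their
pairs $(h_1,h_2)$.
\item[(c)] There is a $g\in M$ such that, for large $N$, adding $\sigma z^Ng$ to $f$
leaves $b_3,b_4$ unchanged and adds $\sigma z^N+O(z^{N+1})$ to $b_5$.
\end{itemize}

\textsc{Case 1} ($p=2$). Let $z=x_n$, and let $L$ be the $z$-axis. Put $\ell_3=x_1$,
$\ell_4=x_2$, $\ell_5=x_1-x_2$, and
\[
q=\ell_3\ell_4\ell_5\,x_3\cdots x_{n-1},\qquad Q_j=\ell_3\ell_4\ell_5/\ell_j,\qquad
I=q\,(Q_3,Q_4,Q_5).
\]
Let $\calC$ consist of the germs $f=q\sum Q_ja_j$ with $a_j\equiv(1,\lambda_jz)$
modulo $\mm^2$. Then $f/q$ vanishes identically on no component of $V$, which gives
(a). Let $b_j$ be the restriction of $a_{j,2}/a_{j,1}$ to $L$, and put
$P_j=\{\ell_j=0\}$. On $P_j^\circ$ the vector $f/\ell_j$ is a non-zero multiple of
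$a_j$. The equation $\det(a_i(x),a_j(x'))=0$ is solved for $z'$ by the implicit
function theorem, so its solutions in $P_i^\circ\times P_j^\circ$ are dense among
those in $P_i\times P_j$. By Lemma~\ref{relation} it defines $R_f(P_i,P_j)$. The trace
of this set on $L\times L$ is $\{b_i(z)=b_j(z')\}$. As $L$ is the intersection of all
the components, (b) follows. For (c) take $g=qQ_5\cdot(0,1)$.

\textsc{Case 2} ($3\leq p\leq2n-2$). Write $p=e+d$ with $2\leq e\leq n-1$ and
$1\leq d\leq n-1$. Put $d_1=d_2=e$ and $d_3=d_4=d_5=d$. Choose five distinct lines
$L=L_1,\dots,L_5$ through the origin, and a linear form $z$ which is a coordinate on
each. Choose linear equations $x_{j,1},\dots,x_{j,n-1}$ of $L_j$, none of which
vanishes on another of the lines. Put
\[
y_j=(x_{j,1},\dots,x_{j,d_j-1},\ x_{j,d_j}\cdots x_{j,n-1}),\qquad
q_j=\prod_{i\neq j}y_{i,1}^2 .
\]
Let $I_j$ be generated by the $d_j$ components of $y_j$, and put $I=I_1\cdots I_5$.
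The line $L_j$ is the intersection of the components of $V(I_j)$, and these are
components of $V$. Choose one of them, $P_j$.

Write $\KK^p=\langle\eps_0,\eps_1,\eps_2\rangle\oplus\KK^{e-2}\oplus\KK^{d-1}$, and let
$\beta,\beta'$ be bases of the last two summands. Define $p\times d_j$ matrices by
their columns:
\begin{gather*}
C_1=(\eps_0+z\eps_1,\ \eps_2,\ \beta),\qquad C_2=(\eps_0+z\eps_2,\ \eps_1,\ \beta),\\
C_j=(\eps_0+z\eps_1+\lambda_jz\eps_2,\ \beta')\qquad(j=3,4,5).
\end{gather*}
Let $\calC$ be the $r$-class of $f_0=\sum q_jC_jy_j$, with $r=2+\max\deg q_j$. For
each $j$, a germ $f\in\calC$ can be written as $f=(q_jC_j+B_j)y_j$, where $B_j$ has
entries in $I_j+\mm^r$. On $L_j$ the matrix $\tilde C_j=C_j+B_j/q_j$ is analytic and
equals $C_j+O(z^2)$. It is injective near $L_j\setminus0$, which gives (a).

For $i\in\{1,2\}$ and $j\in\{3,4,5\}$ put
$\delta_{ij}=\det(\tilde C_i(x)\,|\,\tilde C_j(x'))$. On $L_i\times L_j$ its linear
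part is $\pm(z'-z)$ if $i=1$, and $\pm(\lambda_jz'-z)$ if $i=2$. So its zero set there
is the graph of an invertible germ $\gamma_{ij}:L_i\to L_j$. Near a point of this
graph other than the origin we have $\partial_{z'}\delta_{ij}\neq0$. As in Case~1,
Lemma~\ref{relation} shows that $R_f(P_i,P_j)$ and the graph of $\gamma_{ij}$ have
the same trace on $(L_i\setminus0)\times(L_j\setminus0)$. So (b) holds with
$b_j=\gamma_{2j}^{-1}\gamma_{1j}$.

For (c) take $g=q_5y_{5,1}\eps_2$. Adding $\sigma z^Ng$ leaves $\tilde C_j$ unchanged
on $L_j$ for $j\neq5$, and adds $\sigma z^N\eps_2$ to the first column of
$\tilde C_5$. As $\eps_2$ is a column of $C_1$, this changes $\gamma_{15}$ by
$O(z^{N+1})$. It changes $\gamma_{25}^{-1}$ by $\sigma z^N+O(z^{N+1})$.

\textsc{Conclusion.} Suppose that the $N$-class of some $f\in\calC$ is sufficient,
with $N$ large. Then the germs $f_\sigma=f+(\epsilon z^N+\sigma z^{N+1})g$ are all
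equivalent to $f$; let $\phi_\sigma$ be source homeomorphisms taking the fibres of
$f_\sigma$ to those of $f$. They have the same $h_1$. By Koenigs' theorem there is a
coordinate on $L$, tangent to $z$, in which $h_1$ is $z\mapsto z/2$. By (c) we can
fix $\epsilon$ so that, in this coordinate, the coefficients of $z^N$ and $z^{N+1}$ in
$h_2$ are $\alpha\neq0$ and $\alpha'+\sigma$, with $\alpha,\alpha'$ independent of
$\sigma$.

Let $P$ be a component of $V$. For a germ $F$, let $Z(F)$ be the set of points at which
$F^{-1}(0)$ is a topological manifold of the same dimension as $P$. The set
$P\cap Z(f_\sigma)$ is dense in $P$ by (a). It is closed in $Z(f_\sigma)$, and open by
invariance of domain. Now $Z(f)$ is a union of open simplices of a triangulation of
$f^{-1}(0)$, so its germ has finitely many open and closed subgerms. Hence the germ
$\phi_\sigma(P)$ takes finitely many values. So there is an infinite set of parameters
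for which all the $\phi_{\sigma'}^{-1}\phi_\sigma$ preserve every component of $V$.

By (b) and Lemma~\ref{rigid}, the corresponding germs $h_2$ are conjugate by linear
mappings $z\mapsto cz$. Comparing coefficients gives $c^{N-1}=1$ and
$\alpha'+\sigma'=c^{-N}(\alpha'+\sigma)$. For a fixed $\sigma$ this leaves finitely
many $\sigma'$, a contradiction.
\end{proof}

\section{Analyticity of the Lipschitz discriminant}

We use the following two theorems. The first is due to Mostowski~\cite{Mo} and
Parusi\'nski~\cite{Pa1}. The second is the finiteness principle of Brudnyi and
Shvartsman~\cite{BS}; see also~\cite[\S1.1]{PR}.

\smallskip\noindent
($\dagger$) \emph{A compact subanalytic set has a stratification, compatible with any
finite family of compact subanalytic subsets, such that every Lipschitz vector field
on a skeleton which is tangent to the strata extends to a Lipschitz vector field
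tangent to all strata.}

\smallskip\noindent
($\ddagger$) \emph{Assign an affine subspace $\mathcal A(z)\subset\RR^d$ to each point
$z$ of a metric space. If the restrictions of $\mathcal A$ to the subsets of at most
$2^{d+1}$ points have selections with a common Lipschitz constant, then $\mathcal A$
has a Lipschitz selection.}

\begin{lema}\label{bounded}
Let $A(z)u=b(z)$ be a linear system with holomorphic coefficients on a reduced
complex space $Y$. Consider the points having a neighbourhood on which the system has
pointwise solutions with a common bound. Their complement is closed analytic.
\end{lema}
\begin{proof}
It is enough to treat separately each set $\{\operatorname{rank}A=\rho\}$. Its closure
$Y_\rho$ is analytic. Let $\mathfrak a$ and $\mathfrak b$ be the ideals of $\rho$-minors
of $A$ and of $(A\,|\,b)$ on $Y_\rho$, and write $|\mathfrak a|$, $|\mathfrak b|$ for
the largest modulus of these minors. At a point of rank $\rho$ the system is solvable
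exactly when the $(\rho+1)$-minors of $(A\,|\,b)$ vanish. In that case Cramer's rule,
applied to a largest minor, gives a solution with
$|u|\leq C|\mathfrak b|/|\mathfrak a|$. Conversely, any solution satisfies
$|\mathfrak b|\leq C(1+|u|)|\mathfrak a|$.

The quotient $|\mathfrak b|/|\mathfrak a|$ is bounded near a point exactly when
$\mathfrak b$ is contained there in the integral closure $\overline{\mathfrak a}$,
which is a coherent sheaf~\cite{LT}. So the bad points contributed by $Y_\rho$ are the
support of $(\mathfrak b+\overline{\mathfrak a})/\overline{\mathfrak a}$, together
with the components of $Y_\rho$ on which some $(\rho+1)$-minor does not vanish
identically.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{disc}]
In the space with coordinates $(y,t,w_1,\dots,w_l)$, let $\Gamma$ be the graph of $G$
over $\CC^\nu\times S$, let $\Gamma_0\cong S$ be its part over $y=0$, and put
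$Y_i=\{w_i=0\}$. Write $\hat t\in\Gamma_0$ for the point over $(0,t)$.

Near a smooth point of $S$, a Lipschitz field $v$ on $\CC^\nu\times S\cong\Gamma$
satisfies $|vG_i|\leq C|G_i|$ for all $i$ if and only if it extends to an ambient
Lipschitz field tangent to all the $Y_i$. Indeed, the $w_i$-component of the extension
has to be $vG_i$ on $\Gamma$ and $0$ on $Y_i$, and the distance from a point of
$\Gamma$ to $Y_i$ is $|G_i|$.

\textbf{Step 1}: \emph{regular points are dense.} Let $t$ be a smooth point. Apply
($\dagger$) to a small closed ball around $\hat t$ and its intersections with
$\Gamma$, $\Gamma_0$ and the $Y_i$. The strata that are open in $\Gamma_0$ are dense in
it. A smooth field with compact support in such a stratum, extended by zero to the
skeleton, extends to a Lipschitz field tangent to all these sets. So the points of
these strata are regular.

\textbf{Step 2}: \emph{analyticity.} The question is local near an arbitrary point of
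$S$. Take finitely many generators $\theta$ of the coherent sheaf of holomorphic vector
fields tangent to $S$. They span the tangent space at each smooth point. Fix one of
them, and let $\mathcal A(z)$ be the affine space, possibly empty, of vectors $v$
subject to the following conditions:
\begin{itemize}
\item if $z\in\Gamma$, then $v$ lies in the Zariski tangent space of $\Gamma$;
\item if $z\in Y_i$, then $dw_i(v)=0$;
\item if $z\in\Gamma_0$, then $dy(v)=0$ and $dt(v)=\theta(t)$.
\end{itemize}
Each of these sets thus imposes linear equations with holomorphic coefficients. The
Lipschitz fields satisfying $|vG_i|\leq C|G_i|$ form a module over the complex
Lipschitz functions. Hence a smooth point $t$ is regular if and only if, for each
$\theta$, $\mathcal A$ has a Lipschitz selection near $\hat t$.

Let $d$ be the real dimension of the ambient space, and $\kappa=2^{d+1}$. Choose
subfamilies $\mathcal F_1,\dots,\mathcal F_\kappa$ of
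$\{\Gamma,\Gamma_0,Y_1,\dots,Y_l\}$. Let $Y$ be the analytic set of tuples
$(z_1,\dots,z_\kappa)$ such that each $z_a$ lies in all members of $\mathcal F_a$. On
$Y$ consider the linear system, in unknown vectors $v_a$ and matrices $L_{ab}$, formed
by the equations that $\mathcal F_a$ imposes on $v_a$ and by
\[v_a-v_b=L_{ab}(z_a-z_b).\]
If $\mathcal A$ has a Lipschitz selection near $\hat t$, each of these finitely many
systems has bounded solutions near $(\hat t,\dots,\hat t)$. The converse follows from
($\ddagger$), taking for $\mathcal F_a$ the family of all the sets that contain $z_a$.

Therefore $D(S,G)$ is the union of the singular locus of $S$ with the inverse images,
by $t\mapsto(\hat t,\dots,\hat t)$, of finitely many sets which are closed analytic by
Lemma~\ref{bounded}.
\end{proof}

\begin{thebibliography}{MRS}
\bibitem[AC]{AC} N. A'Campo, \emph{Le nombre de Lefschetz d'une monodromie}, Indag.
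Math. 35 (1973).
\bibitem[BK]{BK} K. Bekka, S. Koike, \emph{Characterisations of $V$-sufficiency and
$C^0$-sufficiency of relative jets}, arXiv:1703.07069.
\bibitem[BM]{BM} E. Bierstone, P. D. Milman, \emph{Relations among analytic functions
I}, Ann. Inst. Fourier 37 (1987), 187--239.
\bibitem[Bo]{Bo} J. Fern\'andez de Bobadilla, \emph{Topological finite-determinacy of
functions with non-isolated singularities}, Comment. Math. Helv. 79 (2004), 659--688.
\bibitem[Boc]{Boc} J. Bochnak, \emph{Rel\`evement des jets}, S\'eminaire Pierre Lelong
1970--71, Lecture Notes in Math. 275, Springer, 1972.
\bibitem[BS]{BS} Yu. Brudnyi, P. Shvartsman, \emph{Whitney's extension problem for
multivariate $C^{1,\omega}$-functions}, Trans. Amer. Math. Soc. 353 (2001).
\bibitem[GL]{GL} Y.-N. Gau, J. Lipman, \emph{Differential invariance of multiplicity
on analytic varieties}, Invent. Math. 73 (1983).
\bibitem[HP]{HP} J.-P. Henry, A. Parusi\'nski, \emph{Existence of moduli for
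bi-Lipschitz equivalence of analytic functions}, Compositio Math. 136 (2003),
217--235.
\bibitem[Ku]{Ku} T.-C. Kuo, \emph{Characterizations of $v$-sufficiency of jets},
Topology 11 (1972).
\bibitem[KL]{KL} T.-C. Kuo, Y.-C. Lu, \emph{Sufficiency of jets via stratification
theory}, Invent. Math. 57 (1980), 219--226.
\bibitem[LT]{LT} M. Lejeune-Jalabert, B. Teissier, \emph{Cl\^oture int\'egrale des
id\'eaux et \'equisingularit\'e}, Ann. Fac. Sci. Toulouse Math. 17 (2008), 781--859.
\bibitem[Mi]{Mi} C. A. Micchelli, \emph{A constructive approach to Kergin interpolation
in $\RR^k$: multivariate $B$-splines and Lagrange interpolation}, Rocky Mountain J.
Math. 10 (1980).
\bibitem[MRS]{MRS} P. Migus, T. Rodak, S. Spodzieja, \emph{Sufficiency of non-isolated
singularities}, arXiv:1506.01243.
\bibitem[Mo]{Mo} T. Mostowski, \emph{Lipschitz equisingularity}, Dissertationes Math.
243 (1985).
\bibitem[Na]{Na} I. Nakai, \emph{On topological types of polynomial mappings},
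Topology 23 (1984).
\bibitem[Pa1]{Pa1} A. Parusi\'nski, \emph{Lipschitz stratification of subanalytic
sets}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994).
\bibitem[Pa2]{Pa2} A. Parusi\'nski, \emph{Algebro-geometric equisingularity of
Zariski}, arXiv:2010.08927.
\bibitem[PR]{PR} A. Parusi\'nski, A. Rainer, \emph{Definable Lipschitz selections for
affine-set valued maps}, arXiv:2306.09155.
\bibitem[Pl]{Pl} A. du Plessis, \emph{On the genericity of topologically
finitely-determined map-germs}, Topology 21 (1982).
\bibitem[RV]{RV} M. A. S. Ruas, G. Valette, \emph{$C^0$ and bi-Lipschitz
$\mathcal K$-equivalence of mappings}, Math. Z. 269 (2011).
\bibitem[Th]{Th} R. Thom, \emph{Local topological properties of differentiable
mappings}, Differential Analysis (Bombay, 1964), 191--202.
\bibitem[TW]{TW} D. Trotman, L. Wilson, \emph{Stratifications and finite determinacy},
Proc. London Math. Soc. 78 (1999).
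\bibitem[Va]{Va} A. N. Varchenko, \emph{Local topological properties of analytic
mappings}, Izv. Akad. Nauk SSSR Ser. Mat. 37 (1973); \emph{Local topological
properties of differentiable mappings}, ibid. 38 (1974).
\bibitem[Wa]{Wa} C. T. C. Wall, \emph{Finite determinacy of smooth map-germs}, Bull.
London Math. Soc. 13 (1981).
\end{thebibliography}
\end{document}
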